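\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Orb}{Orb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Heights in monoid orbits by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hindes' estimate for the number of maps in a free
monoid of endomorphisms of $\PP^N$ that send a given point to a point of
bounded height. Both bounds follow from one double count, with the exact
exponent and explicit constants. The same count estimates the number of points
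in the orbits of generic sets of rational functions, without Faltings' theorem.
\end{abstract}

\maketitle

\section{Introduction}

Write $H$ for the absolute Weil height on $\PP^N(\Qbar)$, and put $h=\log H$.
One measures an infinite set of points over a number field by how many of them
satisfy $H\leq B$. The answer grows like a power of $B$ for projective space,
like a power of $\log B$ for an abelian variety of positive rank, and like
$\log\log B$ for an infinite orbit of one endomorphism of degree at least two.

Now let $S=\{\phi_1,\dots,\phi_s\}$ be a set of endomorphisms of $\PP^N$ over
$\Qbar$, of degrees $d_1,\dots,d_s\geq2$, and let $M_S$ be the monoid that they
generate. We call $M_S$ \emph{free} if distinct words in the $\phi_i$ define
distinct maps. Hindes \cite[Theorem 1.1]{H} showed that free monoids resemble
abelian varieties. Namely, if $M_S$ is free, $s\geq2$, and the $d_i$ are
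distinct, then there is a constant $B_S$, and for each $\epsilon>0$ an
effectively computable $b>0$, such that
\begin{equation}\label{eq:hindes}
(\log B)^b\ll\#\{f\in M_S: H(f(P))\leq B\}\ll(\log B)^{b+\epsilon}
\end{equation}
whenever $H(P)>B_S$. The implied constants depend on $P$ and are effective if
$B_S$ is.

The purpose of this note is to give a simpler proof. Put $D=\max d_i$, and let
$\rho>0$ be the solution of
\[
d_1^{-\rho}+\dots+d_s^{-\rho}=1.
\]
For $s\geq2$ this solution exists, is unique, and can be computed to any
accuracy, since the left side decreases strictly from $s$ to $0$ as $\rho$
increases from $0$. We prove the following explicit form of \eqref{eq:hindes},
in which the degrees need not be distinct.

\begin{theorem}\label{thm:main}
Suppose that $s\geq2$ and that $M_S$ is free. Let $c=c(S)>0$ be a constant as
in \eqref{eq:c} below. Then for all $P\in\PP^N(\Qbar)$ with $H(P)>B_S:=e^c$ and
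all $B\geq H(P)$,
\[
\left(\frac{\log B+c}{h(P)+c}\right)^{\rho}
\leq 1+(s-1)\,\#\{f\in M_S: H(f(P))\leq B\}
\leq\left(\frac{D(\log B+c)}{h(P)-c}\right)^{\rho}.
\]
In particular, \eqref{eq:hindes} holds with $b=\rho$ for every $\epsilon\geq0$,
and its constants are effective if $B_S$ is.
\end{theorem}

\begin{remark}\label{rem:one}
The condition $s\geq2$ is implicit in \cite[Theorem 1.1]{H}. For one map the
count is $O(\log\log B)$ by Lemma \ref{lem:step}(1), so the lower bound in
\eqref{eq:hindes} fails for every $b>0$.
\end{remark}

As in \cite[Corollary 1.2]{H}, we also get an upper bound for the orbit
$\Orb_S(P)=\{f(P):f\in M_S\}$ of a monoid that need not be free.

\begin{corollary}\label{cor:upper}
If $s\geq2$ and $H(P)>B_S$, then
$\#\{Q\in\Orb_S(P):H(Q)\leq B\}\ll(\log B)^\rho$.
\end{corollary}

The earlier proofs first count maps by degree, and then pass to heights through
Tate's telescoping lemma. In \cite{H} the degree count uses rational
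approximations to the $\log d_i$ and the poles of generating functions. The
exact exponent $\rho$ is due to Bell, Hindes and Zhong
\cite[Theorem 1.2]{BHZ}, whose proof of \eqref{eq:hindes} is elementary and is
the simplest earlier one that we know. They derive a functional equation for the
degree count, make it homogeneous by adding $1/(s-1)$, and bound its solution by
induction over growing intervals \cite[Proposition 2.2]{BHZ}. They then use
Tate's lemma to trap the height count between two degree counts. With a
Tauberian theorem they also obtain an asymptotic formula for most degrees, which
we do not reprove. For other classes of semigroups, again treated through
degrees, see \cite{H2,H3}.

Our proof dispenses with the degree count, and hence with its functional
equation, the induction, and the transfer to heights. We apply each generator
once to the set being counted, and sum over the resulting list in two ways. The
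only arithmetic input is the standard height estimate for the $s$ generators.

This argument also tolerates some repetitions in the list, so it can count points
directly. We illustrate this for the following sets of maps from \cite{H}.

\begin{definition}
A set $S$ of rational maps of $\PP^1$ is \emph{critically separate} if no two of
its members share a critical value. It is \emph{critically simple} if every
fiber of every $\phi\in S$ has at least $\deg(\phi)-1$ points.
\end{definition}

\begin{theorem}\label{thm:line}
Let $S$ be a critically separate and critically simple set of $s\geq2$ rational
maps over $\Qbar$, each of degree at least four. Then $M_S$ is free, and
\[
(\log B)^\rho\ll\#\{Q\in\Orb_S(P):H(Q)\leq B\}\ll(\log B)^\rho
\]
for all $P\in\PP^1(\Qbar)$ with $H(P)>B_S$.
\end{theorem}

With a loss of $\epsilon$ this is \cite[Theorem 1.5]{H}, and as stated it is
contained in \cite[Theorem 1.6]{BHZ}. Both papers rely on Faltings' theorem. We
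need only Mumford's gap principle \cite{M}, which is much easier. We do not
treat the variant for polynomials in \cite[Theorem 1.6]{H}.

The ingredients of the double count have precedents. Its model is the classical
count of the leaves of a tree by Kraft's equality, familiar from the codes of
Tunstall and Khodak; see \cite{DRS}. Sums of $h(f(P))^{-\rho}$ over words of a
fixed length appear in \cite[Lemma 2.12]{BHZ}. Here we shift the height by
$\pm c$, which removes all error terms from such sums, and we cut the tree at a
fixed height. Section \ref{sec:aux} introduces the shifted weights, Section
\ref{sec:count} proves Theorem \ref{thm:main} and its corollary, and Section
\ref{sec:line} proves Theorem \ref{thm:line}.

\section{Auxiliary results}\label{sec:aux}

The idea is as follows. Give a point $Q$ the weight $h(Q)^{-\rho}$. By the
choice of $\rho$, the $s$ images of $Q$ together weigh about as much as $Q$
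does. So the weight of $P$ is shared among the points at which its orbit first
passes height $X$. Each of these weighs roughly $X^{-\rho}$, and so their number,
with multiplicity, has order $X^\rho$.

To make this exact, recall that an endomorphism $\phi$ of $\PP^N$ over $\Qbar$
satisfies $h\circ\phi=\deg(\phi)\,h+O(1)$ on $\PP^N(\Qbar)$; see
\cite[Theorem 3.11]{S}. Hence we may fix $c>0$ with
$|h(\phi_i(Q))-d_ih(Q)|\leq(d_i-1)c$ for all $i$ and $Q$. Equivalently,
\begin{equation}\label{eq:c}
h(\phi_i(Q))+c\leq d_i\,(h(Q)+c)
\qquad\text{and}\qquad
h(\phi_i(Q))-c\geq d_i\,(h(Q)-c).
\end{equation}
For $h(Q)>c$, define $u_+(Q)=(h(Q)+c)^{-\rho}$ and $u_-(Q)=(h(Q)-c)^{-\rho}$.

\begin{lemma}\label{lem:step}
Suppose that $h(Q)>c$. Then:
\begin{enumerate}
\item $h(\phi_i(Q))-c\geq2(h(Q)-c)$ for all $i$, and so $h(\phi_i(Q))>h(Q)$;
\item $\sum_i u_+(\phi_i(Q))\geq u_+(Q)$ and
$\sum_i u_-(\phi_i(Q))\leq u_-(Q)$.
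\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:c} since $d_i\geq2$. For (2), raise the
inequalities \eqref{eq:c} to the power $-\rho$, sum over $i$, and use
$\sum_i d_i^{-\rho}=1$.
\end{proof}

\section{Height-counting in free monoids}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $X=\log B$, and let
\[
A=\{f\in M_S:h(f(P))\leq X\},\qquad
E=\{\phi_i\circ f: f\in A,\ 1\leq i\leq s\}\setminus A.
\]
The set $A$ contains the identity. By Lemma \ref{lem:step}(1) it is finite, and
$\phi_i\circ f\in A$ implies $f\in A$. Since $M_S$ is free, the identity and the
maps $\phi_i\circ f$ with $f\in A$ therefore list each element of $A\sqcup E$
exactly once. Thus, for any real function $u$ on $\Orb_S(P)$,
\begin{equation}\label{eq:double}
u(P)+\sum_{f\in A}\sum_{i=1}^s u\bigl(\phi_i(f(P))\bigr)
=\sum_{f\in A}u(f(P))+\sum_{g\in E}u(g(P)).
\end{equation}
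Taking $u=1$ gives $\#E=1+(s-1)\#A$. Every $g\in E$ satisfies
$X<h(g(P))\leq D(X+c)$, by \eqref{eq:c}. So taking $u=u_+$ and $u=u_-$, and
using Lemma \ref{lem:step}(2), gives
\[
u_+(P)\leq\sum_{g\in E}u_+(g(P))\leq\frac{\#E}{(X+c)^{\rho}},
\qquad
u_-(P)\geq\sum_{g\in E}u_-(g(P))\geq\frac{\#E}{(D(X+c))^{\rho}}.
\]
These are the two required bounds on $1+(s-1)\#A$.
\end{proof}

\begin{example}
For two free generators of degrees $2$ and $3$ we have $\rho\approx0.7879$. The
approximations in \cite[Example 1]{H} give the exponents $0.78437$ and
$0.79232$.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:upper}]
The proof above applies unchanged to the free monoid of formal words in
$\phi_1,\dots,\phi_s$, acting on $\PP^N$ by composition. Every point of
$\Orb_S(P)$ is the image of $P$ under at least one word.
\end{proof}

\section{Orbits in dimension one}\label{sec:line}

From now on $S$ is as in Theorem \ref{thm:line}. Repetitions in an orbit come
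from solutions of $\phi_i(x)=\phi_j(y)$. Let $Z_{ij}$ be the divisor on
$\PP^1\times\PP^1$ given by this equation, that is, the pullback of the diagonal
$\Delta$ under $\phi_i\times\phi_j$. Put $C_{ij}=Z_{ij}$ for $i\neq j$, and
$C_{ii}=Z_{ii}-\Delta$. The genera of these curves were computed by Pakovich
\cite{P}, and freeness was deduced from his results in \cite{H}. We include a
proof of both facts.

\begin{lemma}\label{lem:curves}
Each $C_{ij}$ is a smooth, geometrically irreducible curve of genus at least
two. Moreover, $M_S$ is free.
\end{lemma}

\begin{proof}
Work over $\mathbb{C}$. In suitable analytic coordinates at a point $(a,b)$ of
$Z_{ij}$, this divisor has equation $x^m=y^n$, where $m$ and $n$ are the
ramification indices of $\phi_i$ at $a$ and of $\phi_j$ at $b$. It is smooth
there if $m=1$ or $n=1$. Otherwise $i=j$ because $S$ is critically separate, and
then $a=b$ and $m=n=2$ because $S$ is critically simple. With the same coordinate
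on both factors, $\Delta$ is then $x=y$ and $C_{ii}$ is $x=-y$. Hence every
$C_{ij}$ is smooth. Its bidegree $(p,q)$ is $(d_i,d_j)$ or $(d_i-1,d_i-1)$, so
$p,q\geq3$. A smooth curve of bidegree $(p,q)$ with $p,q\geq1$ is connected and
has genus $(p-1)(q-1)$; see \cite[III.7.9 and V.1.5.2]{Ha}. This proves the
first claim.

Suppose that $\phi_i\circ f=\phi_j\circ g$ with $f,g\in M_S$. Then $(f,g)$ is a
nonconstant map $\PP^1\to Z_{ij}$. Its image cannot be a curve of positive
genus, so $i=j$ and $f=g$. We may therefore cancel letters from the left of any
relation until one side is empty. The other side then has degree one, so it is
empty too.
\end{proof}

We use Mumford's theorem in the following form; see \cite{M},
\cite[Chapter 5, \S8]{L}, or \cite[\S9.4]{BG}.

\begin{theorem}[Mumford]\label{thm:mumford}
Let $C$ be a smooth, projective, geometrically irreducible curve of genus at
least two over a number field $K$, and let $\pi:C\to\PP^1$ be a nonconstant
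morphism over $K$. Then $\#\{z\in C(K):T\leq h(\pi(z))\leq2T\}$ is bounded
independently of $T\geq1$.
\end{theorem}

\begin{remark}
The gap principle is usually stated for the N\'eron--Tate height $\hat h$ on the
Jacobian $J$. It gives finitely many cones covering $J(K)\otimes\mathbb{R}$ such
that, within each cone, the large values of $\hat h$ on $C(K)$ at least double
from one point to the next. The form above follows from this and Northcott's
theorem, since $1+\hat h$ and $1+h\circ\pi$ are within constant factors of each
other on $C$.
\end{remark}

The repetitions can thus absorb only as much weight as a bounded number of
points. It remains to start the count from more points than that.

\begin{proof}[Proof of Theorem \ref{thm:line}]
By Lemma \ref{lem:curves} and Corollary \ref{cor:upper}, only the lower bound is
left. Let $K$ be a number field over which $P$ and the $\phi_i$ are defined, and
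put $\mathcal{O}=\Orb_S(P)\subseteq\PP^1(K)$. For $Y\subseteq\mathcal{O}$, call
$\mu(Y)=\sum_{Q\in Y}u_+(Q)$ the weight of $Y$.

Say that $Q\in\mathcal{O}$ is \emph{exceptional} if $\phi_i(Q)=\phi_j(Q')$ for
some $i,j$ and $Q'\in\mathcal{O}$ with $(i,Q)\neq(j,Q')$. In that case
$(Q,Q')\in C_{ij}(K)$. Apply Theorem \ref{thm:mumford} to the first projection
of each $C_{ij}$, and sum a geometric series over the ranges $[2^nT,2^{n+1}T]$
for $n\geq0$. This gives a constant $\kappa>0$ such that
\begin{equation}\label{eq:loss}
\mu\bigl(\{Q\text{ exceptional}:h(Q)\geq T\}\bigr)\leq\kappa T^{-\rho}
\qquad\text{for all }T\geq1.
\end{equation}

Fix an integer $k>4^\rho\kappa$. By freeness, the $k$ maps
$f_a=\phi_1^{a}\circ\phi_2\circ\phi_1^{k-a}$ with $1\leq a\leq k$ are distinct,
so any two of them agree at only finitely many points. They have a common degree
$d$, so $h\circ f_a=d\,h+O(1)$. Heights in $\mathcal{O}$ are unbounded by Lemma
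\ref{lem:step}(1). We may therefore fix $R\in\mathcal{O}$ such that
$T:=d\,h(R)/2\geq\max\{1,3c\}$ and such that $F=\{f_1(R),\dots,f_k(R)\}$
consists of $k$ distinct points with heights in $[T,3T)$. Each of these weighs at
least $(4T)^{-\rho}$, and so
\[
\delta:=\mu(F)-\kappa T^{-\rho}>0.
\]

For $X\geq3T$, consider the sets
\[
A=\{Q\in\mathcal{O}:T\leq h(Q)\leq X\},\qquad
E=\{Q\in\mathcal{O}:X<h(Q)\leq D(X+c)\}.
\]
They are finite by Corollary \ref{cor:upper}, and $F\subseteq A$. Let $A'$ be the
set of non-exceptional points of $A$. The $s\,\#A'$ points $\phi_i(Q)$ with
$Q\in A'$ are distinct. By \eqref{eq:c} and $d_i\geq4$, their heights are at
least $4T-3c\geq3T$ and at most $D(X+c)$, so they lie in
$(A\setminus F)\cup E$. Hence \eqref{eq:loss} and Lemma \ref{lem:step}(2) give
\[
\mu(A)-\kappa T^{-\rho}\leq\mu(A')
\leq\sum_{Q\in A'}\sum_{i=1}^s u_+(\phi_i(Q))
\leq\mu(A)-\mu(F)+\mu(E).
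\]
Thus $\delta\leq\mu(E)\leq X^{-\rho}\,\#E$, where $\delta$ does not depend on
$X$. For large $B$, take $X=(\log B)/D-c$. Then every point of $E$ has
$H\leq B$, and $\#E\geq\delta X^\rho\gg(\log B)^\rho$.
\end{proof}

\end{document}
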